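\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}

\title{Ramsey graphs can have subpolynomial rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices is \emph{$C$-Ramsey} if all its cliques and independent sets have fewer than $C\log_2 n$ vertices. A long sequence of theorems, including the recent proof of the Erd\H os--McKay conjecture, supports the principle that such graphs inherit the richness of random graphs. We show that this principle fails badly for the rank and the spectrum: there are $2$-Ramsey graphs whose adjacency matrix has real rank at most $2^{(\log_2 n)^{0.631}}$. These graphs match Erd\H os's 1947 bound, yet their induced subgraphs have only $2^{n^{o(1)}}$ different spectra. If the log-rank conjecture is true, then our bound is best possible apart from the value of the constant $0.631$.
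\end{abstract}

\section{Introduction}

Call a set of vertices in a graph \emph{homogeneous} if it spans either all possible edges or none. Erd\H os and Szekeres \cite{ES35} found a homogeneous set of size $\frac12\log n$ in every graph on $n$ vertices (all logarithms are to base 2), and Erd\H os \cite{Erd47} showed that a random graph typically has none of size $2\log n$. A graph on $n$ vertices is \emph{$C$-Ramsey} if all its homogeneous sets are smaller than $C\log n$. No explicit family of such graphs is known for any fixed $C$.

This has led to a programme of showing that Ramsey graphs are forced to behave like random graphs. Their density is bounded away from 0 and 1 \cite{ES72}, they contain all graphs on $\Omega(\log n)$ vertices as induced subgraphs \cite{PR99}, and they have induced subgraphs with many distinct degrees \cite{BS07,JKLY20}. Shelah \cite{She98} proved that their induced subgraphs fall into $2^{\Omega(n)}$ isomorphism classes. Kwan and Sudakov \cite{KS20} proved that these subgraphs have $\Omega(n^2)$ different numbers of edges, and asked how far anticoncentration extends for random vertex subsets of Ramsey graphs. Kwan, Sah, Sauermann and Sawhney \cite{KSSS23} then obtained optimal anticoncentration for the number of edges, and with it the Erd\H os--McKay conjecture.

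Behind the last of these results lies a property of the adjacency matrix: it is far from every matrix of bounded rank (see \cite{KSa20} and \cite[Section~10]{KSSS23}). It is natural to ask how large the rank must really be. Write $\rk(G)$ for the rank over $\mathbb R$ of the adjacency matrix of $G$. A random graph has full rank with high probability \cite{CTV06}. Duplicating vertices lowers the rank, but only by a constant factor if the graph is to remain Ramsey. The strongest related construction that we know in the literature is due to Beniamini, Linial and Shraibman \cite{BLS24}. After complementation, it gives graphs with independence number $O_\varepsilon(\log n)$ and rank at most $n^{2/3+\varepsilon}$; their theorem bounds the cliques of these graphs only through the rank.

We prove that the rank of a Ramsey graph can be smaller than every power of $n$, even if we insist on Erd\H os's constant. Throughout the paper,
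\[
\gamma=\log_3 2=0.6309\ldots.
\]

\begin{thm}\label{thm:main}
For all sufficiently large $n$ there is a $2$-Ramsey graph $G$ on $n$ vertices with
\[
\rk(G)\le 2^{(\log n)^{\gamma+o(1)}}.
\]
Moreover, every set of at least $\log n\cdot\log\log n$ vertices of $G$ has density $1/2+o(1)$.
\end{thm}

The shape of this bound is presumably correct. Suppose that the adjacency matrix of a $C$-Ramsey graph $G$ has deterministic communication complexity $D$, so that it splits into at most $2^D$ constant submatrices. Vertices whose diagonal entries lie in the same submatrix form an independent set, and hence $n\le 2^DC\log n$. The log-rank conjecture of Lov\'asz and Saks \cite{LS88} asserts that $D\le(\log \rk(G))^{O(1)}$, which would give
\[
\rk(G)\ge 2^{(\log n)^{\Omega(1)}}.
\]
Unconditionally, the bound $D=O(\sqrt{\rk(G)})$ of Sudakov and Tomon \cite{ST24}, which sharpens a theorem of Lovett \cite{Lov16}, gives $\rk(G)=\Omega(\log^2 n)$.

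Theorem~\ref{thm:main} comes from a more general statement: a graph of small rank can imitate a random graph almost perfectly on small sets.

\begin{thm}\label{thm:local}
For all sufficiently large $k$ there is a graph $\Gamma$ with $\log\rk(\Gamma)=O(k^\gamma\log^2k)$ and the following property. If $x_1,\dots,x_k$ are independent uniformly random vertices of $\Gamma$, then for every graph $H$ on the vertex set $[k]$,
\[
\Pr\bigl(\text{for all }i<j,\ \ x_ix_j\in E(\Gamma)\iff ij\in E(H)\bigr)=(1\pm1/k)\,2^{-\binom k2}.
\]
\end{thm}

The error here is multiplicative, so even the probabilities of extremely unlikely events are preserved.

Our results put a limit on the programme described above. For a random graph, nonsingularity means that a vertex set $U$ is determined by the degrees of all vertices into $U$. One might therefore hope for strong anticoncentration of this degree vector in every Ramsey graph, or for a version of Shelah's theorem in which subgraphs are told apart by their eigenvalues. Neither is true.

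\begin{cor}\label{cor:few}
Let $G$ be the graph in Theorem~\ref{thm:main}. The $2^n$ subsets of $V(G)$ can be divided into $2^{n^{o(1)}}$ classes so that, whenever $U$ and $U'$ are in the same class,
\begin{enumerate}
\item $d_U(v)=d_{U'}(v)$ for every vertex $v$ of $G$;
\item $G[U]$ and $G[U']$ have the same spectrum;
\item $\hom(F,G[U])=\hom(F,G[U'])$ for every graph $F$, of any order, with maximum degree at most $(\log n)^{1/3}$.
\end{enumerate}
\end{cor}

Together with Shelah's theorem, this shows that $G$ has $2^{\Omega(n)}$ induced subgraphs that are pairwise non-isomorphic but all cospectral.

\subsection{Notation and basic definitions}

We write $[m]=\{1,\dots,m\}$, and $a=(1\pm\varepsilon)b$ means $|a-b|\le\varepsilon b$. The density of a vertex set $U$ is $e(U)/\binom{|U|}{2}$, and $d_U(v)$ is the number of neighbours of $v$ in $U$. The number of homomorphisms from $F$ to $G$ is $\hom(F,G)$. When $A$ is a subset of a finite set that is clear from the context, $\mu(A)$ is the proportion of that set lying in $A$.

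A \emph{sign matrix} on a finite set $V$ is a symmetric function $M\colon V\times V\to\{\pm1\}$ with $M(x,x)=1$ for all $x$. It is \emph{$(\delta,\beta)$-uniform} if
\[
\bigl|\E_{x\in A,\,y\in B}\,M(x,y)\bigr|\le\beta
\]
for all $A,B\subseteq V$ (not necessarily disjoint) with $\mu(A),\mu(B)\ge\delta$.

Every function $f\colon\{\pm1\}^m\to\mathbb R$ has a unique expansion $f(z)=\sum_{S\subseteq[m]}\hat f(S)\prod_{i\in S}z_i$. Its degree and its number of monomials refer to this expansion. A \emph{restriction} of $f$ is obtained by fixing the values of some of the variables, and the \emph{mean} of a restriction is its average over the other variables. For an integer $T$, we call $f$ \emph{$(T,\eta)$-balanced} if every restriction that fixes fewer than $T$ variables has mean at most $\eta$ in absolute value. This condition is vacuous for $T\le0$.

\section{Ideas of the proof and previous work}\label{sec:outline}

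A familiar way to build a Ramsey graph is to sample vertices at random from a much larger pseudorandom graph (see for example \cite{MV24}). Sampling cannot increase the rank. To obtain homogeneous sets of size $O(\log n)$ in a sample of $n$ vertices, it is enough for the large graph to have density close to $1/2$ between any two sets of measure at least $n^{-K}$, for a suitable constant $K$.

Over $\mathbb F_2$, inner products of vectors of length $O(\log n)$ provide such a graph with very small rank; compare Pudl\'ak and R\"odl \cite{PR04}. Over $\mathbb R$ this is a Hadamard matrix, which has full rank. What we need is a sign matrix of real rank $r$ in which all submatrices of measure $2^{-k}$ are nearly balanced, with $k$ much larger than $\log r$. In particular, its communication complexity must be much larger than $\log r$.

The first polynomial gap between these two quantities was found by Nisan and Wigderson \cite{NW95}. They iterated a small Boolean function to get a function of low degree, and substituted a small matrix for each variable. Low degree then gives low rank. Their matrix is difficult only on special inputs, however, and it contains large constant submatrices (see \cite{BLS24}). The construction of Beniamini, Linial and Shraibman substitutes three random graphs into the Nisan--Wigderson base function and then samples vertices. We follow the same general plan, with two further ingredients.

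The first is a function that stays balanced under \emph{every} small restriction. We use the iterate of a quadratic function of four variables that Ambainis \cite{Amb06} introduced in quantum query complexity. After $h$ iterations it has degree $2^h$. O'Donnell, Sun, Tan, Wright and Zhao \cite{OSTWZ14} showed that making it constant takes $\Omega(3^h)$ constraints, even if arbitrary parities may be fixed. Being non-constant is not enough for us, since a Ramsey graph needs both edges and non-edges in constant proportion. We observe that fixing $t$ variables moves the mean by at most $t/3^h$. A product of a few independent copies then has a polynomially small mean under all restrictions of this order of size. The numbers $2^h$ and $3^h$ are the source of the exponent $\gamma$.

The second ingredient carries this property over to all large submatrices, once an inner product matrix has been substituted for each variable. The choice of inner products, and the idea of fixing coordinates until the remaining ones are well spread, are due to G\"o\"os, Lovett, Meka, Watson and Zuckerman \cite{GLMWZ16}. Kothari, Meka and Raghavendra \cite{KMR17} developed this idea into a decomposition theorem for product distributions. We need only a single inequality of this type, and we prove it directly. The induction works because of an error term proportional to $\sqrt{\mu(A)\mu(B)}$, which pays for the removal of a badly spread part of $A$ or $B$.

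\section{Basic tools}\label{sec:tools}

We begin with the linear algebra that turns Theorem~\ref{thm:main} into Corollary~\ref{cor:few}.

\begin{lem}\label{lem:classes}
Let $G$ be a graph with $n$ vertices and rank $r\ge1$, and let $\Delta\ge2$ be an integer. The subsets of $V(G)$ can be divided into at most $(n+1)^{(r+1)^\Delta}$ classes so that the class of $U$ determines all the numbers $d_U(v)$, the spectrum of $G[U]$, and $\hom(F,G[U])$ for every $F$ with maximum degree at most $\Delta$.
\end{lem}

\begin{proof}
Let $A$ be the adjacency matrix. Choose vertices $w_1,\dots,w_r$ whose rows form a basis of the row space, and let $P$ be the $r\times n$ matrix consisting of these rows. If $Q$ is a right inverse of $P$, then $A=AQP$. As $A$ is symmetric, it follows that $A=P^{\mathsf T}RP$ with $R=Q^{\mathsf T}AQ$.

For $I\subseteq[r]$, let $n_U(I)$ be the number of vertices of $U$ adjacent to $w_i$ for all $i\in I$. Classify the sets $U$ by the list of numbers $n_U(I)$ with $|I|\le\Delta$. This list has at most $(r+1)^\Delta$ entries, each in $\{0,\dots,n\}$.

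We have $d_U(v)=\sum_{i,j}P_{iv}R_{ij}\,n_U(\{j\})$, so the degrees are determined. Next, substitute $A_{uv}=\sum_{i,j}P_{iu}R_{ij}P_{jv}$ into
\[
\hom(F,G[U])=\sum_{\psi\colon V(F)\to U}\ \prod_{ab\in E(F)}A_{\psi(a)\psi(b)}
\]
and expand. Each term assigns an index in $[r]$ to each end of each edge of $F$. Since $P$ has entries in $\{0,1\}$, summing such a term over $\psi$ gives a product of entries of $R$ times $\prod_{a\in V(F)}n_U(I_a)$, where $I_a$ is the set of indices assigned at $a$. As $|I_a|\le\Delta$, this is determined by the class of $U$. Finally, taking $F$ to be a vertex, an edge or a cycle, we recover $|U|$ and the traces of all powers of the adjacency matrix of $G[U]$. These determine the spectrum.
\end{proof}

The next lemma is a counting lemma, proved by the usual vertex-by-vertex embedding. Some care is needed in the upper bound, because the probability being estimated is far smaller than the measure of the exceptional vertices.

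\begin{lem}\label{lem:count}
Let $k$ be sufficiently large and let $M$ be a $(2^{-10k},k^{-4})$-uniform sign matrix on $V$. Let $x_1,\dots,x_k$ be independent uniformly random elements of $V$. Then for any signs $\sigma_{uv}\in\{\pm1\}$,
\[
\Pr\bigl(M(x_u,x_v)=\sigma_{uv}\text{ for all }1\le u<v\le k\bigr)=(1\pm1/k)\,2^{-\binom k2}.
\]
\end{lem}

\begin{proof}
Put $\delta=2^{-10k}$, $\beta=k^{-4}$ and $\theta=2k\beta$. For a set $W$ with $\mu(W)\ge\delta$, call $x$ \emph{atypical for $W$} if $|\E_{y\in W}M(x,y)|>\beta$. The elements for which this average exceeds $\beta$ have measure less than $\delta$, by uniformity, and so do those for which it is below $-\beta$. Thus the atypical elements have measure less than $2\delta$.

We prove the following by induction on $j\in[k]$, for all choices of signs. Let $W_1,\dots,W_j\subseteq V$ each have measure at least $3^{j-k}$. Let $p$ be the probability that $x_u\in W_u$ for all $u\le j$ and $M(x_u,x_v)=\sigma_{uv}$ for all $u<v\le j$, and let $p_0=2^{-\binom j2}\prod_{u\le j}\mu(W_u)$. Then
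\begin{equation}\label{eq:count}
(1-\theta)^{j-1}\le p/p_0\le(1+\theta)^{j-1}.
\end{equation}
This is clear for $j=1$. For $j\ge2$, let $Z$ be the set of elements of $W_1$ that are atypical for at least one of $W_2,\dots,W_j$, and put $\zeta=\mu(Z)/\mu(W_1)$. Then $\zeta\le2k\delta3^k$, so $2^k\zeta\le\beta$ for large $k$.

Condition on $x_1$. If $x_1\in W_1\setminus Z$, then for $2\le v\le j$ the set $W_v'=\{y\in W_v:M(x_1,y)=\sigma_{1v}\}$ has measure $(1\pm\beta)\mu(W_v)/2$, which is at least $3^{j-1-k}$. So we may apply the induction hypothesis to $W_2',\dots,W_j'$. If $x_1\in Z$, we bound the conditional probability below by zero. To bound it above, we discard the $j-1$ sign conditions involving $x_1$ and apply the induction hypothesis to $W_2,\dots,W_j$. Since $\binom j2=\binom{j-1}2+(j-1)$, we obtain
\[
(1-\zeta)(1-\beta)^{j-1}(1-\theta)^{j-2}\le p/p_0\le\bigl((1+\beta)^{j-1}+2^{j-1}\zeta\bigr)(1+\theta)^{j-2}.
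\]
For large $k$ we have $(1-\zeta)(1-\beta)^{j-1}\ge1-\theta$ and $(1+\beta)^{j-1}+2^{j-1}\zeta\le1+\theta$, which proves \eqref{eq:count}.

The lemma follows by taking $j=k$ and $W_1=\dots=W_k=V$, since $k\theta=2k^{-2}$.
\end{proof}

Finally, we describe the substitution mentioned in Section~\ref{sec:outline}. Let $b\ge8$ be even, and put $q=2^b$ and $\Sigma=\mathbb F_2^b$. For $u,v\in\Sigma$, define
\[
g(u,v)=(-1)^{\langle u,v\rangle},\qquad\text{where}\qquad\langle u,v\rangle=\sum_{j=1}^{b/2}(u_{2j-1}v_{2j}+u_{2j}v_{2j-1}).
\]
This form is symmetric and non-degenerate, and $\langle u,u\rangle=0$ for all $u$. So $g$ is a sign matrix with orthogonal rows. For $f\colon\{\pm1\}^m\to\mathbb R$ and $x,y\in\Sigma^m$, let
\[
M_f(x,y)=f\bigl(g(x_1,y_1),\dots,g(x_m,y_m)\bigr).
\]
We use two standard facts about this construction (compare \cite{NW95} and \cite{CG88}).

\begin{lem}\label{lem:gadget}
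The following hold.
\begin{enumerate}
\item If $f$ has $s$ monomials and degree at most $d$, then $M_f$ has rank at most $sq^d$.
\item Let $X$ and $Y$ be independent random elements of $\Sigma^\ell$, each of which takes any given value with probability at most $q^{-3\ell/4}$. Then $\bigl|\E\prod_{i=1}^\ell g(X_i,Y_i)\bigr|\le q^{-\ell/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix corresponding to a monomial of degree at most $d$ has at most $q^d$ distinct rows. This gives the first statement.

For the second, let $\pi$ and $\pi'$ be the distributions of $X$ and $Y$, viewed as vectors. The expectation equals $\pi^{\mathsf T}g^{\otimes\ell}\pi'$. The matrix $g^{\otimes\ell}$ has operator norm $q^{\ell/2}$, and $\|\pi\|_2^2\le\|\pi\|_\infty\le q^{-3\ell/4}$, with the same bound for $\pi'$. So the expectation is at most $q^{\ell/2-3\ell/4}$ in absolute value.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}

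All the results stated in the introduction will follow from the existence of the following matrix.

\begin{lem}\label{lem:matrix}
For all sufficiently large $k$ there is a $(2^{-10k},k^{-4})$-uniform sign matrix whose rank is at most $2^{O(k^\gamma\log^2k)}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:local} given Lemma~\ref{lem:matrix}]
Let $M$ be the matrix from the lemma, and join $x$ and $y$ in $\Gamma$ when $M(x,y)=-1$. Since $M$ is symmetric and equals 1 on the diagonal, $\Gamma$ is a simple graph. Its adjacency matrix is $(J-M)/2$, where $J$ is the all-ones matrix, so its rank exceeds that of $M$ by at most 1. The required probability estimate is Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:few}]
Let $k=\lceil\log n\cdot\log\log n\rceil$ and take $\Gamma$ from Theorem~\ref{thm:local}. Choose independent uniformly random vertices $x_1,\dots,x_n$ of $\Gamma$, and let $G$ be the graph on $[n]$ in which $ij$ is an edge exactly when $x_ix_j\in E(\Gamma)$. The adjacency matrix of $G$, including its diagonal, is obtained from that of $\Gamma$ by deleting and repeating rows and columns. Hence $\rk(G)\le\rk(\Gamma)\le2^{(\log n)^{\gamma+o(1)}}$.

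By Theorem~\ref{thm:local}, any event that depends on the subgraph induced by a fixed set of at most $k$ vertices is at most twice as likely for $G$ as for a uniformly random graph. Let $\ell=\lceil2\log n\rceil$, so that $\ell\le k$ and $n\le2^{\ell/2}$. The expected number of homogeneous sets of size $\ell$ is at most
\[
4\binom n\ell2^{-\binom\ell2}\le\frac{4\cdot2^{\ell/2}}{\ell!}=o(1).
\]
Next let $\tau=2/\sqrt{\log\log n}$. By Hoeffding's inequality, a fixed set of $k$ vertices has density outside $[1/2-\tau,1/2+\tau]$ with probability at most $4e^{-\tau^2k(k-1)}\le4n^{-3k}$. There are at most $n^k$ such sets. So with probability $1-o(1)$, the graph $G$ is $2$-Ramsey and all its $k$-vertex subsets have density within $\tau$ of $1/2$. The density of a larger set is the average of the densities of its $k$-vertex subsets, so the theorem follows.

For the corollary, apply Lemma~\ref{lem:classes} with $\Delta=\lfloor(\log n)^{1/3}\rfloor$. Since $\gamma+1/3<1$, we have $(\rk(G)+1)^\Delta=n^{o(1)}$.
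\end{proof}

It remains to construct the matrix. It will have the form $M_f$, where $f$ is given by the next lemma.

\begin{lem}\label{lem:function}
Let $h\ge0$ be an integer, let $L\ge2$ be even, and put $m=L4^h$ and $d=L2^h$. There is an $(L3^h/2,\,2^{-L})$-balanced function $f\colon\{\pm1\}^m\to\{\pm1\}$ with $f(1,\dots,1)=1$ that has degree at most $d$ and at most $4^d$ monomials.
\end{lem}

The following inequality shows that if $f$ is balanced, then so are the large submatrices of $M_f$. For $A,B\subseteq\Sigma^m$, write
\[
D_f(A,B)=q^{-2m}\sum_{x\in A}\sum_{y\in B}M_f(x,y).
\]

\begin{lem}\label{lem:lift}
Let $m\ge0$ and $T$ be integers, let $\eta\ge0$, and let $f\colon\{\pm1\}^m\to[-1,1]$ be $(T,\eta)$-balanced. Put $\lambda=q^{1/8}/2$, and let $\varepsilon\ge0$ satisfy $\varepsilon^2\ge(1+q^{-1/2})^m-1$. Then for all $A,B\subseteq\Sigma^m$,
\[
|D_f(A,B)|\le(\eta+\varepsilon)\,\mu(A)\mu(B)+\lambda^{-T}\sqrt{\mu(A)\mu(B)}.
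\]
\end{lem}

These two lemmas are proved in Sections~\ref{sec:function} and \ref{sec:lift}. We first check that they suffice.

\begin{proof}[Proof of Lemma~\ref{lem:matrix} given Lemmas~\ref{lem:function} and \ref{lem:lift}]
Let $h$ be the least integer with $3^h\ge k$, so that $2^h<(3k)^\gamma=2k^\gamma$. Let $L$ and $b$ be the least even integers with $L\ge5\log k$ and $b\ge28\log k$. Take $f$, $m$ and $d$ from Lemma~\ref{lem:function}.

The matrix $M_f$ is symmetric, has entries in $\{\pm1\}$, and has diagonal entries $f(1,\dots,1)=1$, so it is a sign matrix. By the first part of Lemma~\ref{lem:gadget}, its rank is at most
\[
(4q)^d=2^{(b+2)L2^h}=2^{O(k^\gamma\log^2k)}.
\]

For large $k$ we have $m=L4^h\le k^2$ and $q\ge k^{28}$, so
\[
(1+q^{-1/2})^m-1\le2mq^{-1/2}\le k^{-10}.
\]
We may therefore apply Lemma~\ref{lem:lift} with $\eta=\varepsilon=k^{-5}$ and $T=L3^h/2$. For large $k$ we have $T\ge2k$ and $\lambda\ge2^{10}$, so $\lambda^{-T}\le2^{-20k}$. If $\mu(A),\mu(B)\ge2^{-10k}$, then
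\[
\bigl|\E_{x\in A,\,y\in B}\,M_f(x,y)\bigr|=\frac{|D_f(A,B)|}{\mu(A)\mu(B)}\le2k^{-5}+2^{-10k}\le k^{-4}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:function}}\label{sec:function}

\begin{proof}[Proof of Lemma~\ref{lem:function}]
Consider the multilinear polynomial
\[
\varphi(z_1,z_2,z_3,z_4)=\frac{z_1z_2+z_2z_3+z_3z_4-z_1z_4}{2}=z_1\,\frac{z_2-z_4}{2}+z_3\,\frac{z_2+z_4}{2}.
\]
The second expression shows that $\varphi$ maps $\{\pm1\}^4$ to $\{\pm1\}$, and $\varphi(1,1,1,1)=1$. We claim that
\begin{equation}\label{eq:third}
|\varphi(a_1,a_2,a_3,a_4)|\le\frac{|a_1|+|a_2|+|a_3|+|a_4|}{3}\qquad\text{for all }a\in[-1,1]^4.
\end{equation}
First suppose that $a\in\{-1,0,1\}^4$ has $j$ nonzero coordinates. Then $|\varphi(a)|$ is 0 if $j\le1$, at most $1/2$ if $j=2$, and at most 1 if $j\ge3$. In each case it is at most $j/3$. For general $a$, let $\xi_1,\dots,\xi_4$ be independent, where $\xi_i$ equals the sign of $a_i$ with probability $|a_i|$ and is 0 otherwise. By multilinearity $\varphi(a)=\E\varphi(\xi)$, and \eqref{eq:third} follows by taking expectations.

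Let $\varphi_0(z)=z$, and obtain $\varphi_{j+1}$ by applying $\varphi$ to four copies of $\varphi_j$ on disjoint sets of variables. Then $\varphi_j$ is a $\{\pm1\}$-valued function of $4^j$ variables, has degree at most $2^j$, and equals 1 at the all-ones input. If $s_j$ is its number of monomials, then $s_0=1$ and $s_{j+1}\le4s_j^2$, so $s_j\le4^{2^j-1}$.

We next show by induction on $j$ that a restriction of $\varphi_j$ fixing $t$ variables has mean at most $t/3^j$ in absolute value. This is clear for $j=0$. In a restriction of $\varphi_{j+1}$, suppose that the four copies of $\varphi_j$ have $t_1,\dots,t_4$ fixed variables and means $a_1,\dots,a_4$. The copies are independent and $\varphi$ is multilinear, so the mean of the restriction is $\varphi(a_1,\dots,a_4)$. By \eqref{eq:third} and the induction hypothesis, this is at most $(t_1+\dots+t_4)/3^{j+1}$ in absolute value, as required.

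Now let $f$ be the product of $L$ copies of $\varphi_h$ on disjoint sets of variables. It is $\{\pm1\}$-valued, equals 1 at the all-ones input, and has degree at most $d$ and at most $4^d$ monomials. Consider a restriction that fixes $t_i$ variables in the $i$th copy, where $t=t_1+\dots+t_L<L3^h/2$. By independence and the AM--GM inequality, its mean is at most
\[
\prod_{i=1}^L\frac{t_i}{3^h}\le\Bigl(\frac{t}{L3^h}\Bigr)^L\le2^{-L}
\]
in absolute value.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lift}}\label{sec:lift}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We keep $q$, $\eta$ and $\varepsilon$ fixed, noting that the condition on $\varepsilon$ remains valid when $m$ decreases. We use induction on $m$ and, for each $m$, on $|A|+|B|$, proving the inequality for all $f$ and $T$ at once.

There is nothing to prove if $A$ or $B$ is empty. If $T\le0$, then $\lambda^{-T}\ge1$ because $q\ge2^8$, and the inequality follows from $|D_f(A,B)|\le\mu(A)\mu(B)$. So assume that $A$ and $B$ are nonempty and $T\ge1$. In particular $|\hat f(\emptyset)|\le\eta$.

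For $x\in\Sigma^m$ and $I\subseteq[m]$, write $x_I$ for the projection of $x$ to $\Sigma^I$. Call $A$ \emph{spread} if for every nonempty $I\subseteq[m]$ and every $a\in\Sigma^I$, at most a $q^{-3|I|/4}$ proportion of the elements $x\in A$ have $x_I=a$.

First suppose that $A$ and $B$ are both spread. (This includes the case $m=0$.) Let $X\in A$ and $Y\in B$ be independent and uniformly random. For each nonempty $S\subseteq[m]$, the second part of Lemma~\ref{lem:gadget} applies to $X_S$ and $Y_S$. Since $\sum_S\hat f(S)^2\le1$, the Cauchy--Schwarz inequality gives
\[
|\E M_f(X,Y)|\le|\hat f(\emptyset)|+\sum_{S\ne\emptyset}|\hat f(S)|\,q^{-|S|/4}\le\eta+\Bigl(\sum_{S\ne\emptyset}q^{-|S|/2}\Bigr)^{1/2}\le\eta+\varepsilon.
\]
As $D_f(A,B)=\mu(A)\mu(B)\,\E M_f(X,Y)$, this case is complete.

Otherwise, since $M_f$ is symmetric, we may assume that $A$ is not spread. Choose $I\subseteq[m]$ of size $i\ge1$ and $a\in\Sigma^I$ such that the set $A_1=\{x\in A:x_I=a\}$ satisfies
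\[
p:=|A_1|/|A|>q^{-3i/4}.
\]
Put $A_2=A\setminus A_1$ and $w=\mu(A)\mu(B)$. We estimate the contributions of $A_1$ and $A_2$ separately.

Let $A'\subseteq\Sigma^{[m]\setminus I}$ be the projection of $A_1$, so that $\mu(A')=q^ip\,\mu(A)$. For $c\in\Sigma^I$, let $B_c\subseteq\Sigma^{[m]\setminus I}$ be the projection of $\{y\in B:y_I=c\}$. Let $f_c$ be the restriction of $f$ that sets $z_j=g(a_j,c_j)$ for each $j\in I$. Then $f_c$ is a $(T-i,\eta)$-balanced function of $m-i$ variables. For uniformly random $c\in\Sigma^I$, we have
\[
\E_c\,\mu(B_c)=\mu(B)\qquad\text{and}\qquad D_f(A_1,B)=q^{-i}\,\E_c\,D_{f_c}(A',B_c).
\]
The induction hypothesis and the concavity of the square root now give
\begin{align*}
|D_f(A_1,B)|&\le q^{-i}\Bigl((\eta+\varepsilon)\,q^ipw+\lambda^{i-T}\sqrt{q^ipw}\Bigr)\\
&=(\eta+\varepsilon)\,pw+\frac{\lambda^i}{\sqrt{q^ip}}\cdot p\,\lambda^{-T}\sqrt w.
\end{align*}
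By the choice of $I$ we have $\sqrt{q^ip}\ge q^{i/8}=(2\lambda)^i\ge2\lambda^i$. Therefore
\begin{equation}\label{eq:A1}
|D_f(A_1,B)|\le(\eta+\varepsilon)\,pw+\frac p2\,\lambda^{-T}\sqrt w.
\end{equation}

Since $|A_2|<|A|$, the induction hypothesis also applies to $f$, $A_2$ and $B$. Using $\sqrt{1-p}\le1-p/2$, we get
\begin{equation}\label{eq:A2}
|D_f(A_2,B)|\le(\eta+\varepsilon)(1-p)w+\Bigl(1-\frac p2\Bigr)\lambda^{-T}\sqrt w.
\end{equation}
As $D_f(A,B)=D_f(A_1,B)+D_f(A_2,B)$, adding \eqref{eq:A1} and \eqref{eq:A2} completes the induction.
\end{proof}

\section{Concluding remarks}

We have shown that a graph can be as good a Ramsey graph as Erd\H os's, and still have rank $2^{(\log n)^{\gamma+o(1)}}$. We have not determined the minimum possible rank. Our lower bound of the same shape depends on the log-rank conjecture, and it would be very interesting to prove unconditionally that every $C$-Ramsey graph has rank at least $2^{(\log n)^{c}}$ for some $c>0$.

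We also do not know whether $\gamma$ can be lowered. The value comes entirely from the degree of $\varphi$ and the constant 3 in \eqref{eq:third}, so a natural approach is to look for a better base function. An exponent below $1/2$ would give a superquadratic gap between communication complexity and the logarithm of the rank. The largest gap that we know of is quadratic \cite{GPW18,Pab26}.

Our construction has two further consequences. First, Beniamini, Linial and Shraibman \cite{BLS24} define $\nu_d(n)$ to be the least rank of $A+I$, where $A$ ranges over the adjacency matrices of $n$-vertex graphs with clique number at most $d$. They prove that $\nu_{C\log n}(n)\le n^{2/3+\varepsilon}$ when $C$ is large in terms of $\varepsilon$. The complement of the graph in Theorem~\ref{thm:main} shows that
\[
\nu_{2\log n}(n)\le2^{(\log n)^{\gamma+o(1)}}.
\]

Second, the matrix in Lemma~\ref{lem:matrix} is hard on average. A protocol with $k$ bits of communication splits it into at most $2^k$ submatrices. Those with a side of measure below $2^{-10k}$ have total measure at most $2^{-9k}$, and all the others are nearly balanced. So on uniformly random inputs the protocol is correct with probability at most $1/2+O(k^{-4})$. The Nisan--Wigderson exponent $1/\gamma=\log_23$ is therefore attained, up to $o(1)$, even for the task of doing noticeably better than a random guess under the uniform distribution.

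\end{document}
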